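# A Short Proof of Statman's Hierarchy Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Statman's Hierarchy Theorem classifies the simple types over one ground type up to $\lambda$-definable injections between their sets of closed terms. We give a short, self-contained proof of the full version of Westerbaan, Westerbaan, Kuyper, Tankink, Viehoff and Barendregt, which determines the relations $\le_h$, $\le_{\beta\eta}$ and $\le_{h^+}$ and describes their classes syntactically. The three difficult reductions, into trees, into the type $[3,0]$ and into words, are all instances of one substitution, which writes out a term with names in place of its variables. No calculus of reductions is needed.

## 1. Hierarchy of types

Our types are built with $\to$ from one ground type $0$. Equality of terms means $\beta\eta$-equality, and an *inhabitant* of a type is a closed term of that type. With $1=0\to0$, the inhabitants of

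$$1\to0\to0,\qquad 1\to1\to0\to0,\qquad (0\to0\to0)\to0\to0$$

are the numerals, the words in two letters and the binary trees. Numerals can be encoded as words by a $\lambda$-term, and words as trees, but neither step can be reversed. Statman [St80, St81] discovered that all types are well-ordered by such encodings. A textbook proof is in [BDS13, §3.4]. A simplified proof, which also completes the classification for head reducibility, is in [W+17].

The proof below uses only existence and uniqueness of long normal forms. It has two main ingredients. The reductions come from a single coding of terms, in which a bound variable may be *named after its own scope*. The non-reductions, for which we follow [De88, W+17], come from the fact that a term without branching contains only one occurrence of a ground variable. Section 6 details what is borrowed and what is new.

### 1.1. The theorem

**Definition 1.1.**

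1. We write $[A_1,\dots,A_n]$ for $A_1\to\dots\to A_n\to0$ and call the $A_i$ its **components**. We put $1=[0]$, $2=[1]$ and $3=[2]$, and $0^k$ stands for $k$ components $0$.
2. The **rank** of $0$ is $0$. The rank of any other type is one more than the largest rank of a component.
3. A type is **fat** if it has at least two components. It is **large** if some component is fat or has a large component. Otherwise it is **small**.

So a type is small exactly when each component is $0$ or of the form $[B]$ with $B$ small.

A *context* $\Gamma$ is a list of distinct typed variables, and $[\Gamma]$ is the type having their types as components. A term is *over* $\Gamma$ if its free variables are in $\Gamma$. Terms and variables of type $0$ are called *ground*.

**Definition 1.2.** Let $A=[\Gamma]$ and $B=[\Delta]$. A **Böhm term** is a term $\lambda m\Delta.\,mP_1\cdots P_n$ of type $A\to B$ with all $P_i$ over $\Delta$.

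1. $A\le_{\beta\eta}B$ if some closed term of type $A\to B$ is injective on the inhabitants of $A$.
2. $A\le_hB$ if some Böhm term is injective on them.
3. $A\le_{h^+}B$ if some finite nonempty family of Böhm terms is jointly injective on them.

Let $\mathbb H_0$ be the class of uninhabited types, and let $H_0=0$. The *inhabited* types are divided into the following classes $\mathbb H_\alpha$, each containing a **canonical type** $H_\alpha$.

| $\alpha$ | $H_\alpha$ | inhabited types in $\mathbb H_\alpha$ |
|---|---|---|
| $\omega+4$ | $[[0,0],0]$ | large |
| $\omega+3$ | $[3,0]$ | small, rank $>3$ |
| $\omega+2$ | $[1,1,0]$ | small, rank $2$ or $3$, at least two components $\ne0$ |
| $\omega+1$ | $[2]$ | small, rank $3$, exactly one component $\ne0$ |
| $\omega$ | $[1,0]$ | small, rank $2$, exactly one component $\ne0$ |
| $k$, for $1\le k<\omega$ | $[0^k]$ | rank $1$, exactly $k$ components |

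**Theorem 1.3 (Statman Hierarchy).** *The class of a type is computable. For $A\in\mathbb H_\alpha$ and $B\in\mathbb H_\beta$,*

$$
\begin{aligned}
A\le_hB&\iff\alpha\le\beta;\\
A\le_{\beta\eta}B&\iff\alpha\le\beta\ \text{ or }\ \alpha,\beta\in\{\omega,\omega+1\};\\
A\le_{h^+}B&\iff\alpha\le\beta\ \text{ or }\ \alpha,\beta\in\{\omega,\omega+1\}\ \text{ or }\ 2\le\alpha,\beta<\omega.
\end{aligned}
$$

*In particular, each relation is contained in the next, all three are decidable, and their order types are $\omega+5$, $\omega+4$ and $7$.*

This is the classification shown in the diagram of the main theorem of [W+17]. That diagram has seven classes for $\le_{h^+}$, although the abstract there says $8$.

### 1.2. Normal forms and strings

Every term equals a unique *long normal form* (lnf) $\lambda\Theta.\,xM_1\cdots M_n$, where $xM_1\cdots M_n$ is ground and the $M_i$ are lnfs. We write $\lambda\_.\,U$ for the abstraction of a ground term $U$ over as many fresh variables as the type requires, possibly none. Terms of type $1$ associate to the right, so $fgc$ means $f(gc)$, and $f^n$ is the $n$-fold iterate of $f$.

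**Observation 1.4.** A Böhm term sends $\lambda\Gamma.\,U$ to $\lambda\Delta.\,U[\Gamma:=\vec P]$. Hence $[\Gamma]\le_h[\Delta]$ holds exactly when some substitution of terms over $\Delta$ for the variables of $\Gamma$ is injective on ground terms over $\Gamma$. By composition, all three relations are transitive. Also, $\le_h$ implies the other two.

**Observation 1.5.** In an lnf, the $i$-th argument of a variable of type $[[\Theta_1],\dots,[\Theta_n]]$ starts by binding a fresh copy of $\Theta_i$. Induction on a ground lnf $U$ over $\Gamma$ therefore gives the following.

1. If $[\Gamma]$ is small, then $U$ is a **string**
$$x_1\,\lambda\Theta_1.\ x_2\,\lambda\Theta_2.\ \cdots\ x_r\,\lambda\Theta_r.\ x\qquad(r\ge0),$$
where each $x_i$ takes one argument and the $\Theta_i$ may be empty. Apart from binders, *the last variable $x$ is the only occurrence of a ground variable.* This applies, for example, when all types in $\Gamma$ are among $0,1,2,3$.
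2. If $[\Gamma]$ has rank at most $3$, then every variable bound in $U$ is ground.

**Lemma 1.6.** *For every type $A$ exactly one of the following holds: $A$ is inhabited, or all components of $A$ are inhabited.*

*Proof.* If both held, application would give a closed ground term, but no ground lnf is closed. To see that one holds, write $A=[\Gamma]$ and apply the induction hypothesis to the components. Either all of them are inhabited, or some $a\in\Gamma$ has a type whose components have inhabitants $\vec N$. In the second case $\lambda\Gamma.\,a\vec N$ inhabits $A$. ∎

### 1.3. Inhabitants of the canonical types

We use variables $c:0$, $\ f,g:1$, $\ F:2$, $\ \Phi:3$ and $b:[0,0]$. The type $H_k$ has $k$ inhabitants. After their initial abstractions, the inhabitants of the other canonical types are:

- for $H_\omega$, the *numerals* $f^nc$;
- for $H_{\omega+1}$, the strings $E_{i,j}=(F\lambda\_.)^i\,F\lambda x.\,(F\lambda\_.)^j\,x$ with $i,j\ge0$;
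- for $H_{\omega+2}$, the *words* in $f,g$, followed by $c$;
- for $H_{\omega+3}$, the strings made of prefixes $\Phi\lambda f$ and previously bound variables of type $1$, followed by $c$;
- for $H_{\omega+4}$, the *trees* $T::=c\mid bTT$.

### 1.4. Structure of the proof

*Proof of Theorem 1.3.* Lemma 1.6 decides inhabitation by recursion, so the class of a type is computable. The remaining sections prove five facts, for $A\in\mathbb H_\alpha$ and $B\in\mathbb H_\beta$.

- **(a)** $H_{\omega+1}\not\le_hH_\omega$ (Subsection 2.1).
- **(b)** $H_{\omega+2}\not\le H_\omega$, $\ H_{\omega+3}\not\le H_{\omega+2}$ and $H_{\omega+4}\not\le H_{\omega+3}$, both for $\le_{\beta\eta}$ and for $\le_{h^+}$ (Subsections 2.2–2.5).
- **(c)** $H_\beta\le_hB$ (Subsection 4.1).
- **(d)** If $\alpha\le\beta$, then $A\le_hH_\beta$ (Subsection 4.2).
- **(e)** $H_{\omega+1}\le H_\omega$ both for $\le_{\beta\eta}$ and for $\le_{h^+}$, and $H_k\le_{h^+}H_2$ for $2\le k<\omega$ (Section 5).

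Facts (c), (d) and (e) give the implications from right to left. By (c) and (d), every type is equivalent to its canonical type under all three relations. For the converse implications, suppose therefore that $\alpha>\beta$ and $H_\alpha\le H_\beta$ for one of the relations.

If $\beta$ is finite, we count inhabitants. A single injection is impossible. A jointly injective family of $r\ge1$ maps leaves $H_\alpha$ with at most $\beta^r$ inhabitants, which forces $2\le\beta<\alpha<\omega$.

If $\beta\ge\omega$, then $\alpha\ge\omega+2$ would contradict (b), by (d), (e) and transitivity. So $\alpha=\omega+1$ and $\beta=\omega$, and by (a) the relation is not $\le_h$. ∎

## 2. Inequalities between canonical types

### 2.1. Ad $H_{\omega+1}\not\le_hH_\omega$

A term of type $2$ over $f,c$ has the form $P=\lambda h.\,f^{k_0}hf^{k_1}\cdots hf^{k_n}c$. If $n=0$, the substitution $F:=P$ identifies all $E_{i,j}$.

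If $n\ge1$, put $k=k_0+\dots+k_n$. Then $P(\lambda\_.\,U)=f^{k_0}U$ and $P(f^r)=f^{nr+k}c$, so

$$E_{i,j}[F:=P]=f^{\,k_0(i+nj)+k}\,c.\tag{1}$$

Thus $E_{n,0}$ and $E_{0,1}$ are identified.

### 2.2. Indiscernibility

For each pair of types $A,B$ in (b), we exhibit distinct inhabitants $M,N$ of $A$ such that $RM=RN$ for *every* closed $R:A\to B$. This refutes $A\le_{\beta\eta}B$ and $A\le_{h^+}B$ at once.

**Lemma 2.1.** *Let $R=\lambda m.\,Q$ be a closed lnf of type $A\to B$, and let $M,N$ inhabit $A$. Suppose that $M\vec P=N\vec P$ for every full list of arguments $\vec P$ over the variables bound in $Q$. Then $RM=RN$.*

*Proof.* We show $V[m:=M]=V[m:=N]$ by induction on the lnf subterms $V=\lambda\Theta.\,xV_1\cdots V_n$ of $Q$. By induction, both substitutions turn $V_i$ into the same term $P_i$, which is over the variables bound in $Q$. If $x\ne m$ we are done. If $x=m$ the hypothesis applies. ∎

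In the next three subsections we check the hypothesis of this lemma. The variables bound in $Q$ are read off from $A\to B$ by the first sentence of Observation 1.5.

### 2.3. Ad $H_{\omega+2}\not\le H_\omega$

Take $M=\lambda fgc.\,fgfgc$ and $N=\lambda fgc.\,fggfc$. Here $Q$ binds one variable of type $1$, and otherwise only ground variables. So a term of type $1$ over these variables is a constant function or an iterate of that one variable.

Let $P,P'$ be two such terms and let $C$ be ground. The equation $PP'PP'C=PP'P'PC$ is clear if $P$ or $P'$ is constant. Otherwise it holds because $P$ and $P'$ commute.

### 2.4. Ad $H_{\omega+3}\not\le H_{\omega+2}$

Take

$$M=\lambda\Phi c.\,\Phi\lambda f.\,f(\Phi\lambda g.\,g(fc)),\qquad N=\lambda\Phi c.\,\Phi\lambda f.\,f(\Phi\lambda g.\,g(gc)).$$

The variables bound in $Q$ have types among $0,1,2$. Let $P=\lambda F.\,U$ and $C$ be lnf arguments over them. By Observation 1.5, $U$ is a string that binds only ground variables.

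We compute $PX$ for terms of the form $X=\lambda f.\,f(Yf)$, where $Y:2$ is arbitrary. Since $X(\lambda\_.\,V)=V$, we may first delete from $U$ every prefix $F\lambda z$ whose variable $z$ is unused. In the resulting string $U'$ at most one $F$ survives, namely the one whose $z$ is the last variable.

If none survives, then $PX=U'$ for all $Y$, and so $MPC=U'=NPC$.

If one survives, let $K$ be its argument. This term contains neither $F$ nor a free ground variable, so it uses no variable bound further to the left. Hence $U'=W(FK)$ for some $W:1$ not containing $F$, and

$$P(\lambda f.\,f(Yf))=W(K(YK))\qquad\text{for all }Y.\tag{2}$$

Applying (2) twice to each term gives

$$
\begin{aligned}
MPC&=WK\bigl(P(\lambda g.\,g(KC))\bigr)=WKWKKC,\\
NPC&=WK\bigl(P(\lambda g.\,g(gC))\bigr)=WKWKKC.
\end{aligned}
$$

### 2.5. Ad $H_{\omega+4}\not\le H_{\omega+3}$

Let $M$ and $N$ be $\lambda bc.\,b(bcT)(bTc)$ with $T=c$ and $T=bcc$, respectively. The variables bound in $Q$ have types among $0,1,3$. So an argument $P:[0,0]$ over them is $\lambda xy.\,U$ with $U$ a string, and at least one of $x,y$ is absent from $U$. In either case $P(PCV)(PVC)$ does not depend on $V$. Hence $MPC=NPC$.

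## 3. Coding of terms

We now define a substitution that writes out an lnf. Each variable is represented by a term of type $1$, and each abstraction by a fixed term $L:3$, the **binder**. The variables used in codes are kept distinct from those of the terms being coded.

### 3.1. Codes

For ground terms put

$$\langle\,\rangle=c,\qquad\langle U\rangle=U,\qquad\langle U_1,\dots,U_n\rangle=b\,U_1\langle U_2,\dots,U_n\rangle\quad(n\ge2).$$

Equal tuples of the same length have equal entries.

**Definition 3.1.** Given $L$, define ${\uparrow_A}:1\to A$ and ${\downarrow_A}:A\to0$ by simultaneous recursion on types:

$$
\begin{aligned}
{\uparrow_{[A_1,\dots,A_n]}}&=\lambda s\,x_1\dots x_n.\ s\,\langle{\downarrow_{A_1}}x_1,\dots,{\downarrow_{A_n}}x_n\rangle,\\
{\downarrow_0}&=\lambda x.\,x,\\
{\downarrow_{A\to B}}&=\lambda m.\ L\bigl(\lambda s.\ {\downarrow_B}(m({\uparrow_A}s))\bigr).
\end{aligned}
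$$

Let $\nu$ assign terms of type $1$ to the free variables of a term $M:A$. Let $M^\nu$ arise from $M$ by substituting ${\uparrow_C}\,\nu(x)$ for each free variable $x:C$. The **code** of $M$ is $\ulcorner M\urcorner_\nu={\downarrow_A}M^\nu$.

Unfolding the definition gives, for ground $xM_1\cdots M_n$ and for any abstraction,

$$\ulcorner xM_1\cdots M_n\urcorner_\nu=\nu(x)\,\langle\ulcorner M_1\urcorner_\nu,\dots,\ulcorner M_n\urcorner_\nu\rangle,\tag{3}$$

$$\ulcorner\lambda x.\,M\urcorner_\nu=Lh,\quad\text{where }hS=\ulcorner M\urcorner_{\nu[x:=S]}\text{ for all }S:1.\tag{4}$$

**Observation 3.2.** Since $\downarrow_0$ is the identity, coding the ground terms over $\Gamma$ *is* the substitution $x:={\uparrow}\,\nu(x)$ for $x\in\Gamma$. It uses only $b$, $c$ and the free variables of $L$ and of the $\nu(x)$.

If $[\Gamma]$ is small, the tuples do not introduce $b$. Indeed, the recursion then calls $\downarrow$ only at small types, and $\uparrow$ only at $0$ and at types $[B]$ with $B$ small. So all tuples have length at most one.

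### 3.2. Fresh names

A code determines its term provided that the binder can supply an unused name. We consider two choices of binder, each with a set of terms of type $1$ called **names**.

**(I)** The binder is $L=\Phi$. The names are the variables of type $1$ and the terms

$$\lambda x.\ \Phi\lambda g_1.\cdots\Phi\lambda g_i.\ g_ix\qquad(i\ge1).$$

**(II)** The names are the terms $bT$ with $T$ a tree. The binder is given by

$$Lh=b\,T\,(h(bT)),\qquad\text{where }T=h(bc).$$

In (II), the scope of a variable is first coded using the provisional name $bc$. The resulting tree $T$ provides the definitive name $bT$, with which the scope is coded again.

In both settings, for names $S,S'$ and ground terms $U,U'$,

$$SU=S'U'\quad\Longrightarrow\quad S=S'\ \text{ and }\ U=U'.\tag{5}$$

This follows by comparing lnfs. In (I), first count the leading occurrences of $\Phi$.

**Lemma 3.3.** *In setting (II), let $\nu$ assign names, not necessarily distinct, to the free variables of an lnf $M$. If $y$ is free in $M$ and $\nu(y)=bT_y$, then $T_y$ is a proper subtree of the tree $\ulcorner M\urcorner_\nu$.*

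*Proof.* Codes are ground terms over $b,c$, hence trees. Use induction on $M$. The tree in (3) properly contains $T_x$ and all the $\ulcorner M_i\urcorner_\nu$. The tree in (4) contains $h(bc)=\ulcorner M\urcorner_{\nu[x:=bc]}$. ∎

**Proposition 3.4.** *In either setting, let $M,N$ be lnfs of the same type, and let $\nu$ assign distinct names to the variables free in $M$ or $N$. If $\ulcorner M\urcorner_\nu=\ulcorner N\urcorner_\nu$, then $M=N$.*

*Proof.* We use induction on $M$, for all $N$ and $\nu$.

Suppose that $M=xM_1\cdots M_n$ and $N=yN_1\cdots N_r$ are ground. By (3) and (5), $\nu(x)=\nu(y)$ and the two tuples of codes are equal. So $x=y$, $n=r$ and $\ulcorner M_i\urcorner_\nu=\ulcorner N_i\urcorner_\nu$. By induction, $M_i=N_i$ for all $i$.

Otherwise write $M=\lambda x.\,M'$ and $N=\lambda x.\,N'$. By (4) we have $Lh=Lh'$, where $hS$ and $h'S$ are the codes of $M'$ and $N'$ under $\nu[x:=S]$. It suffices to find a name $S$ with $hS=h'S$ that differs from the name of every variable free in $M$ or $N$. The induction hypothesis for $\nu[x:=S]$ then gives $M'=N'$.

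In (I), $\Phi h=\Phi h'$ gives $h=h'$, and a fresh variable serves as $S$.

In (II), comparing the left subtrees of $Lh$ and $Lh'$ shows that $h(bc)$ and $h'(bc)$ are the same tree $T$. Comparing the right subtrees gives $h(bT)=h'(bT)$. By Lemma 3.3, applied to $M'$ and to $N'$, the tree $T$ properly contains $T_y$ for every $y$ free in $M$ or $N$. So $S=bT$ serves. ∎

## 4. Order type of $\le_h$

By Observation 1.4, facts (c) and (d) ask for injective substitutions.

### 4.1. $H_\beta\le_hB$ for $B\in\mathbb H_\beta$

For $\beta=0$ use the empty substitution. For $0<\beta<\omega$ we have $B=H_\beta$.

Now let $\beta\ge\omega$ and $B=[\Delta]$. As $B$ is inhabited, we can fix a ground lnf $D$ over $\Delta$. For a variable $a$ taking exactly one argument, put $\hat a=\lambda x.\,a(\lambda\_.\,x)$, which has type $1$.

**Ad $\omega$ and $\omega+2$.** For $\omega+2$, choose distinct non-ground $a,a'\in\Delta$ and substitute $f:=\hat a$, $\ g:=\hat a'$, $\ c:=D$. The image of a word spells that word in $a,a'$ and then continues with the fixed string $D$, so it determines the word. For $\omega$, omit $g$ and $a'$.

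**Ad $\omega+1$.** Some $a\in\Delta$ has type $[[0^k]]$ with $k\ge1$. The substitution $F:=\lambda h.\,a(\lambda x_1\dots x_k.\,hx_1)$ just rewrites each prefix $F\lambda x_1$ as $a\,\lambda x_1\dots x_k$, so it is injective.

**Ad $\omega+3$.** Since $B$ is small and has rank at least $4$, some $a\in\Delta$ has type $[[\Theta]]$, where some $z\in\Theta$ takes exactly one argument. Substitute

$$\Phi:=\lambda h.\,a(\lambda\Theta.\,h\hat z),\qquad c:=D.$$

Each prefix $\Phi\lambda f$ becomes $a\,\lambda\Theta$, with a fresh copy of $\Theta$. Each occurrence of that $f$ becomes $z\,\lambda\_$, with $z$ from that copy. The original string is recovered by removing the final $D$ and reversing these replacements.

**Ad $\omega+4$.** We claim that for large $[\Delta]$ and fresh ground $x,y$, some ground lnf $V$ over $\Delta,x,y$ contains both $x$ and $y$. If some $a\in\Delta$ has a fat type, take $V=a(\lambda\_.\,x)(\lambda\_.\,y)\cdots(\lambda\_.\,y)$. Otherwise some $a\in\Delta$ has type $[[\Theta]]$ with $[\Theta]$ large. Induction gives a suitable $V'$ over $\Theta,x,y$, and we take $V=a(\lambda\Theta.\,V')$.

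Substitute $b:=\lambda xy.\,V$ and $c:=D$. The images of trees are the lnfs

$$c^*=D,\qquad(bT_1T_2)^*=V[x:=T_1^*,\ y:=T_2^*].$$

The image of any tree other than $c$ properly contains $D$, so it differs from $c^*$. From $(bT_1T_2)^*$ we read off $T_1^*$ and $T_2^*$ at the positions of $x$ and $y$ in $V$. Injectivity follows by induction on trees.

### 4.2. $A\le_hH_\beta$ for $A\in\mathbb H_\alpha$ and $\alpha\le\beta$

Write $A=[\Gamma]$. If $\alpha=0$, substitute the inhabitants of the components provided by Lemma 1.6. This is vacuously injective. If $0<\alpha\le\beta<\omega$, substitute distinct variables. From now on let $\alpha>0$ and $\beta\ge\omega$.

**Ad $\omega+4$.** Use the coding (II), with distinct names for the variables of $\Gamma$. By Observation 3.2 this is a substitution of terms over $b,c$. By Proposition 3.4 it is injective.

**Ad $\omega+3$.** Use the coding (I), with distinct names over $\Phi$ for the variables of $\Gamma$. As $A$ is small, this is a substitution of terms over $\Phi,c$. Proposition 3.4 applies again.

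**Ad $\omega+2$.** Now $A$ is small and has rank at most $3$. Let $\Gamma=a_1,\dots,a_n$. We treat the terms $e_i=\lambda x.\,f^igx$ as *letters*, noting that $e_{i_1}\cdots e_{i_r}c$ determines the sequence $i_1,\dots,i_r$. Put $\ell=e_0$ and $\sharp=e_{n+1}$, and code with

$$\nu(a_i)=e_i,\qquad Lh=\ell\bigl(h\,(\lambda\_.\ \sharp\,(h(\lambda x.\,x)))\bigr).$$

By Observation 3.2 this is a substitution of terms over $f,g,c$. For a ground term $V$ and a sequence of letters $v$ we have

$$L(\lambda\_.\,V)=\ell V,\qquad L(\lambda s.\,v\,s\,c)=\ell\,v\,\sharp\,v\,c.\tag{6}$$

By Observation 1.5, a ground lnf $U$ over $\Gamma$ is a string in which no variable occurrence but the last can be bound. Let $w$ spell everything before this last variable, with $e_i$ for each occurrence of $a_i$ and $\ell$ for each single abstraction $\lambda y$. Computing from right to left with (3), (4) and (6) gives

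$$
\ulcorner U\urcorner_\nu=
\begin{cases}
w\,e_i\,c&\text{if the last variable is }a_i,\\
w\,\sharp\,v\,c&\text{if it is bound, where }v\text{ is the part of }w\text{ after its abstraction.}
\end{cases}
$$

The letter $\sharp$ does not occur in $w$. So the code determines the case and the sequence $w$, and hence all of $U$ except its last variable. That variable is given by $e_i$ in the first case and by the length of $v$ in the second.

**Ad $\omega+1$ and $\omega$.** Here $\Gamma$ consists of ground variables $d_1,\dots,d_l$ and at most one variable $a:[[0^k]]$, with $k\ge0$. Take $k=0$ if $a$ is absent. Fix $n>\max(k,l)$. For $\beta=\omega+1$, substitute

$$a:=\lambda h.\,F\lambda x_1.\cdots F\lambda x_n.\,hx_1\cdots x_k,\qquad d_j:=F\lambda x_1.\cdots F\lambda x_j.\,x_j.$$

Consider a string with $r$ occurrences of $a$. If it ends in $d_j$, its image has $rn+j$ occurrences of $F$. If it ends in the $i$-th variable bound at the $p$-th $a$, its image has $rn$ occurrences of $F$ and ends in the variable bound at occurrence number $(p-1)n+i$. Division by $n$ recovers the string in both cases.

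For $\beta=\omega$ we have $k=0$. The substitution $a:=f^n$, $\ d_j:=f^jc$ sends $a^rd_j$ to $f^{rn+j}c$ and is injective for the same reason.

## 5. Order types of $\le_{\beta\eta}$ and $\le_{h^+}$

Only fact (e) remains.

### 5.1. $H_k\le_{h^+}H_2$ and $H_{\omega+1}\le_{h^+}H_\omega$

For the first claim use $k$ substitutions. The $i$-th sends the $i$-th variable of $H_k$ to the first variable of $H_2$, and all others to the second. Together they separate the $k$ inhabitants.

For the second claim use the Böhm terms

$$R_1=\lambda mfc.\,m(\lambda h.\,fhc),\qquad R_2=\lambda mfc.\,m(\lambda h.\,fhhc).$$

By (1), they send $\lambda F.\,E_{i,j}$ to the numerals for $u=i+j+1$ and $v=i+2j+1$. These two numbers determine $i$ and $j$.

### 5.2. $H_{\omega+1}\le_{\beta\eta}H_\omega$

The closed term

$$\lambda mfc.\ R_1m\,(R_1mf)\,(R_2mfc)$$

sends $\lambda F.\,E_{i,j}$ to the numeral for $u^2+v$. Since $0<v\le2u$, this number lies strictly between $u^2$ and $(u+1)^2$. It therefore determines $u$, then $v$, and hence $i$ and $j$.

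All five facts used in Subsection 1.4 are now proved.

## 6. Conclusion

### 6.1. Contributions

The simplification lies mainly in the construction of reductions, which occupies the larger part of [W+17]. There a type is reduced in many steps, and each step has to remain injective inside a larger context. This leads to strong reductions, atomic reductions, atomic types and a calculus of rules for them.

Here each type reaches its target by one explicit substitution, so none of these notions is needed. Proposition 3.4 handles the two highest levels in one induction. Equation (6) handles the next level, and replaces the strong reduction from $[2]$ to $[1,1,0]$, whose detailed verification is omitted in [W+17].

### 6.2. Relation to earlier work

The theorem is Statman's, and its completion for $\le_h$ is due to [W+17]. Lemma 1.6 is standard [BDS13, Proposition 2.4.4].

Section 2 streamlines the arguments of [W+17, §3], whose method comes from Dekkers [De88]. The pairs of terms in Subsections 2.3 and 2.4 are those of [W+17], and the pair in Subsection 2.5 is a variant of theirs. The elementary substitutions of Subsection 4.1, the use of remainders in Subsection 4.2 and the reductions of Section 5 also have close counterparts there. Our binder for words adapts their term $\lambda h.\,fhghc$, and two of their reduction rules already use $\Phi$ to bind a fresh variable and $b$ to pair two evaluations of a scope.

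The terms $\uparrow$ and $\downarrow$ follow the reflect-and-reify pattern of normalization by evaluation, due to Berger and Schwichtenberg [BS91]; see [Fi22] for a formulation with an abstract binder. Statman and Dowek [SD92] use a similar type-directed substitution without names, which retains only the shape of a term. Computing a fresh name from the body of an abstraction is a known technique in functional programming; see Axelsson and Claessen [AC13]. What we add is that these devices can be carried out inside the pure typed calculus, where they yield the head reductions of the hierarchy directly.
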